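\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\renewcommand{\th}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

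\title[Higher products on an elliptic curve and a Mellin integral]
{Higher products on an elliptic curve and the Mellin integral for Eisenstein-Kronecker series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Polishchuk's formula, in terms of Eisenstein-Kronecker numbers, for the
$A_\infty$-products between line bundles of degrees $0$ and $1$ on a complex elliptic curve.
The trees of the homological perturbation formula fall into two families. We show that these families
sum to the parts $\int_0^1$ and $\int_1^\infty$ of the Mellin integral that continues the
Eisenstein-Kronecker series analytically. Equal and distinct line bundles are covered by the same computation.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $\tau$ in the upper half-plane and put
$$\La=\Z\oplus\Z\tau,\qquad C=\C/\La,\qquad A=\Im(\tau)/\pi,\qquad
\lan z,w\ran=\exp\bigl((z\bar w-w\bar z)/A\bigr).$$
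For an integer $k\ge1$ and arbitrary $z,w\in\C$, the {\it Eisenstein-Kronecker-Lerch series}
$$K^*_k(z,w,s)=\sum_{\la\in\La\setminus\{-z\}}\frac{(\bar z+\bar\la)^k}{|z+\la|^{2s}}\lan\la,w\ran,
\qquad \Re s>k/2+1,$$
continues to an entire function of $s$ (see \cite[ch.\ VIII]{Weil} or Sec.\ \ref{mellin-sec} below). Its values
$$e^*_{a,b}(z,w)=K^*_{a+b}(z,w,b),\qquad a\ge0,\ b\ge1,$$
are the {\it Eisenstein-Kronecker numbers}. Polishchuk \cite{P-EK} found that they are the structure constants
of an $A_\infty$-algebra attached to $C$. The purpose of this note is to prove his theorem directly from the definition
of these numbers.

Let $x$ be the coordinate on $\C$, and let $L$ be the line bundle of degree $1$ on $C$ that has
$\th(x)=\sum_{n\in\Z}\exp(\pi i\tau n^2+2\pi inx)$ as a section. Write $L(p)$ for the pull-back of $L$ under
$x\mapsto x+p$, and set $P(z)=L(z)\otimes L^{-1}$. Choose finitely many pairwise non-isomorphic bundles
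$P_i=P(w_i)$ and $L_j=L(z_j)$, and put
$$G=\bigoplus_iP_i\oplus\bigoplus_jL_j,\qquad E=\Ext^*(G,G).$$
Hodge theory for the natural metrics makes $E$ a cyclic $A_\infty$-algebra (see Sec.\ \ref{model-sec}).
Morphisms are composed from left to right.

Let $\xi\in H^1(C,\mathcal{O})$ be the class of $d\bar x$, and let $\eta\in H^1(C,L^{-1})$ be the class with
$\th\eta=\xi$. A basis of $E$ is formed by the identity maps of the $P_i$ and $L_j$, the copies
$\xi_i\in\Ext^1(P_i,P_i)$ and $\xi_j\in\Ext^1(L_j,L_j)$ of $\xi$, and the pull-backs
$$\th_{ij}\in\Hom(P_i,L_j),\qquad \eta_{ji}\in\Ext^1(L_j,P_i)$$
of $\th$ and $\eta$ under $x\mapsto x+z_j-w_i$. Following \cite{P-EK}, we rescale this basis using the numbers
$\rho_{ij}=\exp\bigl((z_j-w_i+\bar w_i)^2/2A\bigr)$:
$$\wt\xi_i=A^{-1}\xi_i,\qquad \wt\xi_j=A^{-1}\xi_j,\qquad \wt\th_{ij}=\rho_{ij}\th_{ij},\qquad
\wt\eta_{ji}=A^{-1}\rho_{ij}^{-1}\eta_{ji}.$$
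The symbol $(\xi)^a$ stands for $a$ consecutive arguments equal to $\xi$.

\medskip

\noindent
{\bf Theorem A} (Polishchuk \cite[Thm.\ A]{P-EK}). {\it Let $a,b,c,d\ge0$ and $n=a+b+c+d+3$. For all indices
$i,i',j,j'$, distinct or not,
\begin{align*}
&m_n\bigl((\wt\xi_i)^a,\wt\th_{ij},(\wt\xi_j)^b,\wt\eta_{ji'},(\wt\xi_{i'})^c,\wt\th_{i'j'},(\wt\xi_{j'})^d\bigr)\\
&\qquad=(-1)^{\binom{n+1}{2}+1}\frac{(b+d)!}{a!\,b!\,c!\,d!\,A^{a+c}}\;
e^*_{a+c,\,b+d+1}(z_{j'}-z_j,\,w_i-w_{i'})\;\wt\th_{ij'}.
\end{align*}
Cyclic symmetry determines all other higher products from these, by the formulas of Lemma \ref{cyclic-lem}.}

\medskip

The only earlier proof that we know is the one in \cite{P-EK}, which builds on the special cases treated in
\cite{P-Wz} and \cite{P-ell}. It first evaluates the products as binomial combinations of Gaussian lattice sums.
A second theorem, \cite[Thm.\ C]{P-EK}, then identifies these combinations with $e^*_{a,b}$. That theorem is deduced
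from the series for the Weierstrass and Kronecker functions found in \cite{P-Wz}, the series for derivatives of
Eisenstein series found in \cite{P-ell}, Kronecker's formula for $e^*_{0,1}$, and a study of the derivatives and singularities
of the lattice sums. Its proof distinguishes four cases, according to which of the two arguments lie in $\La$.

None of this second step is needed. The continuation of $K^*_k$ is given by a Mellin integral over $(0,\infty)$, which one cuts at
the fixed point of $t\mapsto1/t$. The trees that contribute to the product in Theorem A are also of two kinds, since $\eta$
meets either the first or the second $\th$. Our main observation is that {\it the two kinds of trees are the two halves of
the Mellin integral}. To see it we sum over all $a,b,c,d$ at once, which turns the insertions of $\xi$ into
geometric series and removes the binomial sums. No cases arise: the Fourier mode killed by the Green operator is exactly
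the term $\la=-z$ omitted from $K^*_k$. Apart from Hodge theory and Fourier analysis, the proof of the formula uses
only the quasi-periodicity of $\th$. The general cyclicity theorem of \cite{P-hi-pr} is needed only for the last
sentence of Theorem A.

Several ingredients are borrowed. The cutting of the Mellin integral is classical; see \cite[VIII.13]{Weil} and
\cite[Sec.\ 1.1]{BK}. (The continuation of Epstein's zeta function is already mentioned in \cite{P-Wz}, in connection with the
Weierstrass function.) The shape and the sign of the trees were found in \cite[Sec.\ 2.3]{P-ell}, and Fourier
expansions of $\th\eta$ are used in \cite{P-hi-pr}, \cite{P-Wz}, \cite{P-ell} and \cite{P-EK}. We reprove what we need of these results.
The principle that inserting $\xi$ amounts to moving a line bundle appears in \cite{Tu}, \cite{Kajiura} and
\cite[Sec.\ 2.4]{P-EK}. The sections $\th^t$ of Sec.\ \ref{fourier-sec} are the usual coherent states \cite{Perelomov}, and
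writing a Green operator as an integral over the length of an edge is a standard device; see e.g.\ \cite{Costello}.

\section{A generating series for the Eisenstein-Kronecker numbers}

Throughout the paper $\la$ runs over $\La$, and we abbreviate $\mu=z+\la$. The functions $x\mapsto\lan\la,x\ran$ are
precisely the characters of $C$.

\subsection{The two halves of the Mellin integral}\label{mellin-sec}

For $k\ge1$, $t>0$ and $a,b\ge0$ put
$$\Theta_k(t;z,w)=\sum_\la\bar\mu^k e^{-t|\mu|^2/A}\lan w,\la\ran,\qquad
J_{a,b}(z,w)=\int_1^\infty\Theta_{a+b+1}(t;z,w)\,t^b\,dt.$$
A term with $\mu=0$ vanishes, so $\Theta_k$ decays exponentially as $t\to\infty$.

\begin{lem}[{cf.\ \cite[VIII.13]{Weil}}]\label{mellin-lem}
For all $z,w\in\C$ and $a,b\ge0$,
$$A^{b+1}b!\,e^*_{a,b+1}(z,-w)=J_{a,b}(z,w)+(-1)^{a+b+1}\lan z,w\ran J_{b,a}(w,z).$$
\end{lem}

\begin{proof}
For the Fourier transform $\widehat F(y)=\frac1{\pi A}\int_\C F(x)\lan y,x\ran\,d^2x$, Poisson's formula reads
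$\sum F(\la)=\sum\widehat F(\la)$. The transform of $e^{-t|x|^2/A}$ is $t^{-1}e^{-|y|^2/(At)}$. Applying $(A\pa_y)^k$, we find that
the transform of $F(x)=\bar x^ke^{-t|x|^2/A}$ is $(-1)^kt^{-k-1}\bar y^ke^{-|y|^2/(At)}$. The transform of
$F(x+z)\lan w,x\ran$ is $\lan z,w\ran\lan z,y\ran\widehat F(y+w)$. Hence
\begin{equation}\label{poisson-eq}
\Theta_k(t;z,w)=(-1)^kt^{-k-1}\lan z,w\ran\,\Theta_k(1/t;w,z).
\end{equation}
In particular, $\Theta_k$ also decays rapidly as $t\to0$. So the right-hand side of
$$A^s\,\Gamma(s)K^*_k(z,-w,s)=\int_0^\infty\Theta_k(t;z,w)\,t^{s-1}dt$$
is entire in $s$. The equality holds for large $\Re s$ by termwise integration, and thus gives the continuation of $K^*_k$.
Take $k=a+b+1$ and $s=b+1$. The integral over $(1,\infty)$ is $J_{a,b}(z,w)$. By \eqref{poisson-eq} and the substitution
$t\mapsto1/t$, the integral over $(0,1)$ is $(-1)^k\lan z,w\ran J_{b,a}(w,z)$.
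\end{proof}

\subsection{The generating series}

Consider the following function, which is holomorphic in $(u,v)$ near $(0,0)$:
\begin{equation}\label{J-eq}
J(z,w;u,v)=\sum_{\la:\,\mu\ne0}\lan w,\la\ran\,\frac{e^{-|\mu|^2/A}\,e^{(u+v)\bar\mu}}{\mu/A-v}.
\end{equation}

\begin{prop}\label{gen-prop}
For all $z,w\in\C$,
$$J(z,w;-u,-v)-\lan z,w\ran J(w,z;v,u)=
\sum_{a,b\ge0}(-1)^{a+b}A^{b+1}b!\,e^*_{a,b+1}(z,-w)\,\frac{u^av^b}{a!\,b!}.$$
\end{prop}

\begin{proof}
For $|v|\le|\mu|/2A$ the fraction in \eqref{J-eq} equals
$$\bar\mu\int_1^\infty e^{-t|\mu|^2/A}\,e^{(u+tv)\bar\mu}\,dt.$$
Expand the last exponential in $u$ and $v$. The resulting multiple series is dominated by the convergent sum
$\sum_{\mu\ne0}|\mu|e^{|u\mu|}\int_1^\infty e^{-t|\mu|^2/2A}dt$, so
$$J(z,w;u,v)=\sum_{a,b\ge0}J_{a,b}(z,w)\frac{u^av^b}{a!\,b!}.$$
Now apply Lemma \ref{mellin-lem}.
\end{proof}

\begin{rem}
Although we do not use \cite[Thm.\ C]{P-EK}, it follows at once from Lemma \ref{mellin-lem}.
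One evaluates $J_{a,b}$ and $J_{b,a}$ termwise by means of
$\int_1^\infty t^be^{-\kappa t}dt=e^{-\kappa}\sum_k k!\binom bk\kappa^{-k-1}$ with $\kappa=|\mu|^2/A$.
\end{rem}

\section{Computation of the higher products}

\subsection{The Dolbeault model}\label{model-sec}

We regard sections of line bundles as functions on $\C$. Sections of $L$ transform in the same way as $\th$:
\begin{equation}\label{theta-eq}
\th(x+\la)=\chi(\la)\exp\bigl((\bar\la-\la)(x+\la/2)/A\bigr)\,\th(x),\qquad\chi(m+n\tau)=(-1)^{mn}.
\end{equation}
Then $L(p)\otimes P(z)=L(p+z)$ and $P(z)\otimes P(z')=P(z+z')$, and composition is multiplication of functions.
We write $\int f$ for the mean value of a function $f$ on $C$, and $f_p$ for the function $x\mapsto f(x+p)$.

Give $C$ the flat metric, and give $L$ the hermitian metric with weight $h(x)=\exp\bigl((x-\bar x)^2/2A\bigr)$.
Translation and tensor product define metrics on $L(p)$ and $P(z)$. The identifications above preserve
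these metrics up to constant factors, which affect none of the operators below. The harmonic representatives of $\xi$ and
$\eta$ are $d\bar x$ and $\eta(x)d\bar x$, where
$$\eta(x)=\mathrm{const}\cdot\overline{\th(x)}\,h(x),\qquad\textstyle\int\th\eta=1.$$

Let $\cA=\cA^0\oplus\cA^1$ be the Dolbeault algebra of $\mathcal{E}nd(G)$, and identify $E$ with the space of harmonic forms.
Let $\Pi$ be the harmonic projector, and let $Q:\cA\to\cA^0$ be $\dbar^*$ composed with the Green operator. Thus $Q$ kills $\cA^0$ and
all harmonic forms, $\Pi Q=0$, and $Q\dbar=1-\Pi$ on $\cA^0$. The products on $E$ are defined by the formula
of \cite{Merk} and \cite{KS}, with the signs of \cite[Sec.\ 2.1]{P-EK}:
$$m_n(\alpha_1,\dots,\alpha_n)=-\sum_T\eps(T)\,m_T(\alpha_1,\dots,\alpha_n).$$
The sum is over planar rooted binary trees with leaves $\alpha_1,\dots,\alpha_n$, drawn with the root at the bottom.
To evaluate $m_T$, one multiplies at the vertices, applies $Q$ on the inner edges, and applies $\Pi$ at the root.
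The sign $\eps(T)$ is a product over the vertices. If the left branch at a vertex has $k$ leaves of total degree $\delta$, and the right
branch has $l$ leaves, then that vertex contributes
\begin{equation}\label{sign-eq}
(-1)^{k+(l-1)\delta}.
\end{equation}

Define a symmetric pairing on $E$ by $(\alpha,\beta)=\int f$ if $\Tr(\alpha\beta)=f\,d\bar x$, and by zero unless
$\deg\alpha+\deg\beta=1$. It makes $\eta_{ji}$ dual to $\th_{ij}$, and each $\xi$ dual to the corresponding identity map.
By \cite[Thm.\ 1.1]{P-hi-pr}, the products are cyclic:
\begin{equation}\label{cyclic-eq}
\bigl(m_n(\alpha_1,\dots,\alpha_n),\alpha_{n+1}\bigr)=
(-1)^{n(\deg\alpha_1+1)}\bigl(m_n(\alpha_2,\dots,\alpha_{n+1}),\alpha_1\bigr).
\end{equation}

The product $m_2$ is the usual one on $\Ext$ groups. For degree reasons we can write
\begin{equation}\label{M-eq}
m_n\bigl((\xi_i)^a,\th_{ij},(\xi_j)^b,\eta_{ji'},(\xi_{i'})^c,\th_{i'j'},(\xi_{j'})^d\bigr)=M(a,b,c,d)_{ii'}^{jj'}\cdot\th_{ij'}.
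\end{equation}
The following reduction is \cite[Lem.\ 2.1.1]{P-EK}; we include the argument for completeness.

\begin{lem}\label{cyclic-lem}
For $n\ge3$, all products of basis elements vanish except possibly \eqref{M-eq} and
\begin{align*}
m_n\bigl((\xi_j)^a,\eta_{ji},(\xi_i)^b,\th_{ij'},(\xi_{j'})^c,\eta_{j'i'},(\xi_{i'})^d\bigr)
&=M(b,c,d,a)_{ii'}^{j'j}\cdot\eta_{ji'},\\
m_n\bigl((\xi_i)^a,\th_{ij},(\xi_j)^b,\eta_{ji'},(\xi_{i'})^c,\th_{i'j'},(\xi_{j'})^d,\eta_{j'i},(\xi_i)^e\bigr)
&=M(a+e+1,b,c,d)_{ii'}^{jj'}\cdot\id_{P_i},\\
m_n\bigl((\xi_j)^a,\eta_{ji},(\xi_i)^b,\th_{ij'},(\xi_{j'})^c,\eta_{j'i'},(\xi_{i'})^d,\th_{i'j},(\xi_j)^e\bigr)
&=M(b,c,d,a+e+1)_{ii'}^{j'j}\cdot\id_{L_j}.
\end{align*}
\end{lem}

\begin{proof}
A tree with $n\ge3$ leaves, one of which is an identity map, contributes zero. Indeed, the identity multiplies either another leaf,
and then $Q$ kills the result, or an element of the image of $Q$, and then both $Q$ and $\Pi$ kill the result.

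Suppose that \eqref{cyclic-eq} is nonzero for basis elements $\alpha_1,\dots,\alpha_{n+1}$. By cyclicity none of them is an
identity map. Their degrees add up to $n-1$, so exactly two of them are $\th$'s. They form a closed chain of morphisms, so
exactly two are $\eta$'s, and these alternate with the $\th$'s. The four types of products correspond to $\alpha_{n+1}$ being an
$\eta$, a $\th$, a $\xi_i$ or a $\xi_j$. In each case we reach the first type by moving elements of degree $1$ from one end of the
string to the other, and such moves carry no sign in \eqref{cyclic-eq}.
\end{proof}

To compute \eqref{M-eq} we use the operator $Hf=Q(f\,d\bar x)$ and the formal series
$$R_t=1+tH+t^2H^2+\cdots.$$
We need two facts about $H$. First, for a section $f$ of $L(p)$, the number $\int f\eta_p$ is proportional to the
hermitian product of $f$ with $\th_p$. Therefore
\begin{equation}\label{HL-eq}
\Pi f=\Bigl(\int f\eta_p\Bigr)\th_p,\qquad H\pa_{\bar x}f=f-\Pi f.
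\end{equation}
Second, the functions
$$\ph_{z,\la}(x)=\lan\la,x\ran\,e^{z(\bar x-x)/A}$$
are sections of $P(z)$ of constant length. They form an orthogonal Fourier basis, in which the coefficients of a section $f$ are
$\int f\ph_{z,\la}^{-1}$. Since $\pa_{\bar x}\ph_{z,\la}=(\mu/A)\ph_{z,\la}$, we have
\begin{equation}\label{HP-eq}
R_vH\ph_{z,\la}=\frac{\ph_{z,\la}}{\mu/A-v}\quad\text{if }\mu\ne0,\qquad\qquad H\ph_{z,\la}=0\quad\text{if }\mu=0.
\end{equation}

\subsection{Summation over trees}

Fix $i,i',j,j'$, omit them from the notation for $M$, and put
$$z=z_{j'}-z_j,\qquad w=w_{i'}-w_i,\qquad p=z_j-w_{i'}.$$
Then $\th_{ij}=\th_{p+w}$, $\eta_{ji'}=\eta_p\,d\bar x$, $\th_{i'j'}=\th_{p+z}$ and $\th_{ij'}=\th_{p+z+w}$. Define the formal series
$$B_{z,w}(s,t,v)=\int\eta_{p+z+w}\cdot R_s\th_{p+w}\cdot R_vH\bigl(\eta_p\cdot R_t\th_{p+z}\bigr),$$
and define $B_{w,z}$ by interchanging $z$ and $w$, with the same $p$.

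\begin{lem}\label{tree-lem}
With $n=a+b+c+d+3$, one has
\begin{align*}
&\sum_{a,b,c,d\ge0}(-1)^{\binom n2}M(a,b,c,d)\,t_1^at_2^bt_3^ct_4^d\\
&\qquad=B_{z,w}(t_1+t_2,\,-t_3-t_4,\,-t_2-t_4)-B_{w,z}(-t_3-t_4,\,t_1+t_2,\,t_1+t_3).
\end{align*}
\end{lem}

\begin{proof}
Call a tree a {\it comb} if it is grown from one leaf $\th$ by attaching leaves of degree $1$ one at a time, each on the left or
on the right. A single leaf $\th$ counts as a comb.

Suppose that $m_T\ne0$. At every vertex except the lowest, the product has degree $1$, because $Q$ is applied to it.
Its factor of degree $1$ is a leaf, because $Q$ takes values in $\cA^0$. By induction, the part of $T$ above any inner edge is a comb.
As there are two $\th$'s, both branches at the lowest vertex are combs.

A comb with $k$ leaves has total degree $k-1$. By \eqref{sign-eq}, attaching one more leaf on either side costs $(-1)^k$.
So a comb with $k$ leaves has sign $(-1)^{\binom k2}$. If the left comb of $T$ has $k$ leaves and the right comb has $l=n-k$, then
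$$-\eps(T)=(-1)^{1+\binom k2+\binom l2+k+(l-1)(k-1)}=(-1)^{\binom n2+l}.$$
The series in the lemma is therefore a weighted sum over pairs of combs. The $\xi$'s of the four groups in \eqref{M-eq} have weights
$t_1,\dots,t_4$, and every leaf of the right comb has an extra factor $-1$.

Attaching a $\xi$ on either side applies $H$. So attaching any number of $\xi$'s in any order, with weight $t'$ on the left and
$t''$ on the right, applies $R_{t'+t''}$. Put $f=R_{t_1+t_2}\th_{p+w}$ and $g=R_{-t_3-t_4}\th_{p+z}$.

If $\eta$ lies in the right comb, the left combs sum to $f$. The right comb receives $\xi$'s of the third and fourth groups,
then $\eta$, then $\xi$'s of the second and fourth groups. So the right combs sum to $(-1)^2R_{-t_2-t_4}H(\eta_pg)$.

If $\eta$ lies in the left comb, the right combs sum to $-g$. The left comb receives $\xi$'s of the first and second groups,
then $\eta$, then $\xi$'s of the first and third groups. So the left combs sum to $R_{t_1+t_3}H(\eta_pf)$.

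Multiply the two sums in each case, and use \eqref{HL-eq} to extract the coefficient of $\th_{p+z+w}$.
\end{proof}

\subsection{Fourier expansion}\label{fourier-sec}

Identities between formal series are understood coefficientwise. Put
$$c_{z,\la}=\chi(\la)\exp\bigl(-(z^2+2\bar\la z+|\la|^2)/2A\bigr).$$

\begin{lem}\label{fourier-lem}
For all $p,z\in\C$,
$$\eta_p\cdot R_t\th_{p+z}=\sum_\la c_{z,\la}\,e^{t\bar\mu}\,\ph_{z,\la}(x+p).$$
\end{lem}

\begin{proof}
For $t\in\C$ let
$$\th^t(x)=\th(x-At)\exp\bigl(At^2/2+t(\bar x-x)\bigr).$$
Up to a constant this is $\th_{-At}\,\ph_{At,0}$, so it is a smooth section of $L$. It is entire in $t$ and satisfies
$\pa_{\bar x}\th^t=t\th^t$. The function
$$\th^t\eta=\mathrm{const}\cdot\th(x-At)\,\overline{\th(x)}\,\exp\bigl((x-At-\bar x)^2/2A\bigr)$$
on $C$ is killed by $\pa_t+A\pa_x$. Its mean value is therefore independent of $t$:
\begin{equation}\label{mean-eq}
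\int\th^t\eta=1.
\end{equation}
Applying \eqref{HL-eq} to a translate $\th^t_q$, we get $tH\th^t_q=\th^t_q-\th_q$. Hence
$R_t\th_q$ is the Taylor series of $\th^t_q$ at $t=0$.

It remains to expand $\th^t_z\eta$. By \eqref{theta-eq}, applied at the point $x+z-At$, we have
$\th^t(x+z)=\chi(\la)\,e^X\,\th^{t-\mu/A}(x)$, where
\begin{align*}
X&=\frac{At^2}2+t(\bar x+\bar z-x-z)-\frac{(At-\mu)^2}{2A}-\frac{(At-\mu)(\bar x-x)}A
-\frac{(\bar\la-\la)(x+z-At+\la/2)}A\\
&=t\bar\mu+\frac{\la\bar x-\bar\la x+z(\bar x-x)}A-\frac{z^2+2\bar\la z+|\la|^2}{2A}.
\end{align*}
In other words,
$$\th^t_z\,\ph_{z,\la}^{-1}=c_{z,\la}\,e^{t\bar\mu}\,\th^{t-\mu/A}.$$
Multiply by $\eta$ and integrate. By \eqref{mean-eq}, the Fourier coefficients of $\th^t_z\eta$ are $c_{z,\la}e^{t\bar\mu}$.
Replacing $x$ by $x+p$ gives the lemma.
\end{proof}

We can now recognize each family of trees as one half of the Mellin integral.

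\begin{lem}\label{half-lem}
For all $p,z,w\in\C$ one has $B_{z,w}(s,t,v)=e^{z(w-\bar w)/A}\,J(z,w;\,t-s-v,\,v)$.
\end{lem}

\begin{proof}
Note that $c_{-z,-\la}=c_{z,\la}$, $\ph_{-z,-\la}=\ph_{z,\la}^{-1}$ and $\ph_{z,\la}(x+x')=\ph_{z,\la}(x)\ph_{z,\la}(x')$.
Lemma \ref{fourier-lem} and \eqref{HP-eq} give
$$R_vH\bigl(\eta_p\cdot R_t\th_{p+z}\bigr)=\sum_{\la:\,\mu\ne0}\frac{c_{z,\la}\,e^{t\bar\mu}}{\mu/A-v}\,\ph_{z,\la}(x+p).$$
The same lemma, with $(p,z,\la)$ replaced by $(p+z+w,-z,-\la)$, gives
$$\eta_{p+z+w}\cdot R_s\th_{p+w}=\sum_\la c_{z,\la}\,e^{-s\bar\mu}\,\ph_{z,\la}(x+p+z+w)^{-1}.$$
The mean value of the product of these two series is
$$B_{z,w}(s,t,v)=\sum_{\la:\,\mu\ne0}\frac{c_{z,\la}^2}{\ph_{z,\la}(z)\,\ph_{z,\la}(w)}\cdot\frac{e^{(t-s)\bar\mu}}{\mu/A-v}.$$
By the definitions, $c_{z,\la}^2/\ph_{z,\la}(z)=e^{-|\mu|^2/A}$ and $1/\ph_{z,\la}(w)=\lan w,\la\ran\,e^{z(w-\bar w)/A}$.
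Comparison with \eqref{J-eq} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $u=t_1+t_3$ and $v=t_2+t_4$. Since $e^{w(z-\bar z)/A}=e^{z(w-\bar w)/A}\lan z,w\ran$, Lemmas \ref{tree-lem} and
\ref{half-lem} give
$$\sum(-1)^{\binom n2}M(a,b,c,d)\,t_1^at_2^bt_3^ct_4^d=
e^{z(w-\bar w)/A}\bigl[J(z,w;-u,-v)-\lan z,w\ran J(w,z;v,u)\bigr].$$
The bracket is the series of Proposition \ref{gen-prop}. The monomial $t_1^at_2^bt_3^ct_4^d$ occurs in
$\frac{u^{a+c}v^{b+d}}{(a+c)!\,(b+d)!}$ with coefficient $\frac1{a!\,b!\,c!\,d!}$, and
$\binom n2+n-3\equiv\binom{n+1}2+1 \pmod 2$. Hence
$$M(a,b,c,d)=(-1)^{\binom{n+1}2+1}\,e^{z(w-\bar w)/A}\,\frac{A^{b+d+1}(b+d)!}{a!\,b!\,c!\,d!}\;e^*_{a+c,\,b+d+1}(z,-w).$$
Passing to the rescaled basis multiplies this number by
$$A^{-(a+b+c+d+1)}\,\frac{\rho_{ij}\,\rho_{i'j'}}{\rho_{i'j}\,\rho_{ij'}}=A^{-(a+b+c+d+1)}\,e^{-z(w-\bar w)/A}.$$
As $z=z_{j'}-z_j$ and $-w=w_i-w_{i'}$, we obtain the formula of the theorem. Its last assertion is Lemma \ref{cyclic-lem}.
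\end{proof}

\end{document}
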